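\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\title[Extension from affine sections]{Extension of bounded holomorphic functions from affine sections of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Math Subject Classification 2020} 32D15, 32A36, 32F17, 47A12.}

\begin{document}

\begin{abstract}
A bounded holomorphic function on a complex affine section of a smooth bounded convex domain is known to have a bounded holomorphic extension when the domain is of finite type. We settle the problem for arbitrary convex domains. The answer depends on the dimension $d$ of the section.

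If $d=1$, an extension always exists, with at most twice the norm. No smoothness is needed, and $2$ is the best constant valid in all dimensions.

If $2\le d<n$, there is a smooth bounded convex domain in $\C^n$, strongly convex except at one boundary point, with a $d$-dimensional section from which bounded extension fails. The $L^p$ analogue of the Ohsawa--Takegoshi theorem fails on the same section for every $p>4d/(d-1)$. The example is transferred from the tube domain over the light cone.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be a convex domain in $\C^n$, and let $L$ be a complex affine subspace of dimension $d$, $1\le d<n$, which meets $D$. This paper deals with the following question: is every $f\in H^\infty(D\cap L)$ the restriction of some $F\in H^\infty(D)$? We also consider the same question for the Bergman spaces $A^p$. The notation is collected in Section~\ref{sec:2}.
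\medskip

It is instructive to begin with a case in which no analysis is needed. Suppose that $L$ is a line and that $D\cap L$ is a half-plane. The Hahn--Banach theorem then provides an affine retraction of $D$ onto $D\cap L$, and composition with it extends every $f$ without increasing the norm. The same happens when $D$ is balanced and $L$ is a line through the origin. Norm-preserving extensions are, however, a very rigid phenomenon (cf.~\cite{AM,KM}), and in general one has to allow a constant.

The basic result is due to Henkin~\cite{Henkin}, who proved bounded extension from submanifolds in general position of strictly pseudoconvex domains; see also~\cite{Amar}. Adachi~\cite{Adachi} observed that strict pseudoconvexity is needed only along the boundary of the submanifold, and Henkin and Polyakov~\cite{HP} treated the polydisc under transversality assumptions. For submanifolds which are not affine, bounded extension may fail even in pseudoellipsoids (cf.~\cite{Mazzilli,DM1}). For affine subspaces, Diederich and Mazzilli~\cite{DM2} proved that it holds in every smooth bounded convex domain of \emph{finite type}. To our knowledge, this has been the best result for convex domains, and it was not known whether the assumption on the type can be removed. For $A^2$, on the other hand, no such assumption is needed, by the theorem of Ohsawa and Takegoshi~\cite{OT}.
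\medskip

We give a complete answer for $H^\infty$. If $d=1$, then for every convex domain $D$, smooth or not, bounded or not, there is an extension with
\[
\norm{F}_{H^\infty(D)}\le 2\norm{f}_{H^\infty(D\cap L)}
\]
(Theorem~\ref{teo:lines}). In $\C^n$ the constant cannot be smaller than $2\cos\frac{\pi}{n+2}$ (Proposition~\ref{prop:sharp}), so that $2$ is the best dimension-free constant.

If $2\le d<n$, the answer is negative, and one degenerate boundary point suffices. We construct a bounded convex domain with $C^\infty$ boundary, strongly convex at all boundary points but one, and a $d$-dimensional section of it, on which some holomorphic function, continuous up to the boundary, has no bounded extension. On the same section, $A^p$ extension fails for every
\[
p>p_d:=\frac{4d}{d-1}
\]
(Theorem~\ref{teo:smooth}). We do not determine what happens for $2<p\le p_d$, nor the best constant for lines in a fixed dimension.
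\medskip

The counterexample comes from the theory of Bergman projectors on Siegel domains, in the form given to it by Calzi and Peloso~\cite{CP}. They compare a Bergman space with a larger space, in which one takes the $\ell^q$ norm of the pieces of the boundary values along a lattice of the dual cone, and they transfer this comparison between a domain and a slice of it (cf.~\cite[Sections 4 and 6]{CP}). One obstruction to the equality of the two spaces, which goes back to~\cite{BBGR}, is that many pieces may overlap, and then they add up at least in $\ell^2$. On the tube over the light cone of $\R^{d+1}$, without weights and for $p=q\ge2$, the resulting necessary condition in~\cite[Proposition 2.4]{CP} reads precisely $p<p_d$.

We apply this idea to a slice which misses the edge of the tube. On such a slice the pieces are concentrated on disjoint sets, so that their sum is bounded. Each piece is attached to a family of analytic discs in the boundary of the tube, and these discs prevent any extension from making it small near the edge. There, all the pieces overlap. A rescaling argument, in the spirit of~\cite{Frankel}, then carries the obstruction to a smooth domain.

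The positive result has a different origin. We combine Agler's realization method~\cite{Agler} (cf.\ also~\cite{AMY}) with Crouzeix's inequality for the numerical range, whose sharp form was recently proved in~\cite{Jin,LS}. A link between numerical ranges and holomorphic extension was found by Agler, Lykova and Young~\cite{ALY} for ellipses and the symmetrized bidisc.
\medskip

Here is the plan of the paper. Section~\ref{sec:2} contains notation and background. In Section~\ref{sec:3} we treat lines. In Section~\ref{sec:4} we prove a quantitative obstruction on the tube over the light cone, and in Section~\ref{sec:5} we transfer it to a smooth bounded domain. Section~\ref{sec:6} recalls the proof of Proposition~\ref{prop:Crouzeix}.

\section{Preliminaries}\label{sec:2}

\subsection{Bergman Spaces}

Let $U$ be an open subset of a complex affine subspace of $\C^n$. For $p\in[1,\infty]$, we denote by $A^p(U)$ the space of holomorphic functions in $L^p(U)$, with respect to Lebesgue measure. Thus, $A^\infty(U)=H^\infty(U)$. We set $A^p_*(U):=A^p(U)$ for $p<\infty$, and we denote by $A^\infty_*(U)$ the closed subspace of the functions in $H^\infty(U)$ which extend continuously to $\overline U$.

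\begin{lem}\label{lem:open}
Assume that every $f\in A^p_*(D\cap L)$ has an extension in $A^p(D)$. Then, there is $M>0$ such that every such $f$ has an extension $F$ with $\norm{F}_{L^p(D)}\le M\norm{f}_{L^p(D\cap L)}$.
\end{lem}

\begin{proof}
The pairs $(f,F)$ with $F=f$ on $D\cap L$ form a closed subspace of $A^p_*(D\cap L)\times A^p(D)$. Apply the open mapping theorem to its first projection.
\end{proof}

\subsection{The Light Cone}

Take $d\ge 2$. We write the points of $\C^{d+1}$ as $(Z,\lambda)$, where
\[
Z=(w,\zeta)=x+iy\in\C\times\C^{d-1},\qquad y=(v,\eta)\in\R\times\R^{d-1},\qquad \lambda=u+is\in\C.
\]
We realize the light cone as
\[
\Omega:=\{(v,\eta,s)\colon s>0,\ vs>|\eta|^2\},
\]
we denote by $T_\Omega:=\R^{d+1}+i\Omega$ the tube over it, and we set $T_S:=\{(Z,\lambda)\in T_\Omega\colon|\lambda|<S\}$ for $S>0$. For $t\in\R^{d-1}$, the linear form
\[
\ell_t(y,s):=v-2t\cdot\eta+|t|^2s
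\]
is positive on $\Omega$ and vanishes along the ray generated by $(|t|^2,t,1)$. Since we shall use only the $t$ with $|t|\le1$, we define
\[
\Phi(\eta,s):=\max_{|t|\le1}\,(2t\cdot\eta-|t|^2s),\qquad \Sigma:=\{Z\in\C^d\colon v>\Phi(\eta,1)\}.
\]
The function $\Phi$ is convex, non-negative, and Lipschitz with constant $3$. In addition,
\begin{equation}\label{eq:Phi}
\Phi(\eta,s)\le 2|\eta|\ \ (s\ge0),\qquad \Phi(\eta,s)\le\frac{|\eta|^2}{s}\ \ (s>0),\qquad \Phi(\eta,1)\ge 2|\eta|-1.
\end{equation}
In particular, $v>\Phi(\eta,s)$ on $\Omega$, and $\Sigma$ contains the slice $\{Z\colon (Z,i)\in T_\Omega\}$.

\subsection{Numerical Ranges}

Let $X$ be an operator on a finite-dimensional Hilbert space. Its numerical range $W(X):=\{\langle X\xi,\xi\rangle\colon\norm{\xi}=1\}$ is compact and convex, and contains the spectrum of $X$.

\begin{prop}\label{prop:Crouzeix}
If $h$ is holomorphic in a neighbourhood of $W(X)$, then
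\[
\norm{h(X)}\le 2\max_{W(X)}|h|.
\]
\end{prop}

This was conjectured by Crouzeix~\cite{Crouzeix}, proved with the constant $1+\sqrt2$ in~\cite{CrP}, and proved as stated by Jin~\cite{Jin} and by Lorist and Schwenninger~\cite{LS}. Since the result is recent and the argument of~\cite{LS} is short, we reproduce the latter in Section~\ref{sec:6}.

\section{Extension from Lines}\label{sec:3}

\begin{teo}\label{teo:lines}
Let $D$ be a convex domain in $\C^n$, and let $L$ be a complex affine line which meets $D$. Then, every $f\in H^\infty(D\cap L)$ has an extension $F\in H^\infty(D)$ with $\norm{F}_{H^\infty(D)}\le2\norm{f}_{H^\infty(D\cap L)}$.
\end{teo}

The proof rests on the following lemma, which is Agler's argument~\cite{Agler} with half-spaces in place of coordinate discs. We denote by $\mathcal L$ the set of complex affine functions $\ell$ on $\C^n$ such that $\Re\ell>0$ on $D$. Vectors of $\C^N$ are multiplied componentwise, and $\mathbf 1:=(1,\dots,1)$.

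\begin{lem}\label{lem:Agler}
Take $a_1,\dots,a_N\in D$ and $g\in\C^N$, and set $\ell(a):=(\ell(a_j))_j$ for $\ell\in\mathcal L$. Assume that $\norm{g}\le\norm{\mathbf 1}$ for every scalar product on $\C^N$ such that
\begin{equation}\label{eq:adm}
\Re\langle\ell(a)\xi,\xi\rangle\ge0\qquad\text{for every $\ell\in\mathcal L$ and every $\xi\in\C^N$}.
\end{equation}
Then, there is $F\in H^\infty(D)$ such that $|F|\le1$ and $F(a_j)=g_j$ for $j=1,\dots,N$.
\end{lem}

\begin{proof}
\textsc{Step I.} Let $\mathcal C$ be the convex cone of the finite sums of hermitian matrices of the form
\[
\big((\ell(a_j)+\overline{\ell(a_l)})\,\xi_j\overline{\xi_l}\big)_{j,l},\qquad \ell\in\mathcal L,\quad \xi\in\C^N.
\]
Since $1\in\mathcal L$, the cone $\mathcal C$ contains all positive semidefinite matrices. We claim that $G:=(1-g_j\overline{g_l})_{j,l}$ belongs to $\overline{\mathcal C}$.

Let $\theta$ be a real linear form on the hermitian matrices which is non-negative on $\mathcal C$, and extend it $\C$-linearly to all matrices. The trace is non-negative on $\mathcal C$, hence so is $\theta_\eps:=\theta+\eps\operatorname{Tr}$ for $\eps>0$. Consequently,
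\[
\langle\xi,\xi'\rangle:=\theta_\eps\big((\xi_j\overline{\xi'_l})_{j,l}\big)
\]
is a scalar product which satisfies~\eqref{eq:adm}, so that $\theta_\eps(G)=\norm{\mathbf 1}^2-\norm{g}^2\ge0$. Letting $\eps\to0$, we find $\theta(G)\ge0$, and the claim follows by separation.

\textsc{Step II.} Take $\eps>0$, and choose $G'\in\mathcal C$ at distance at most $\eps$ from $G$ in the operator norm. Then, $G+\eps I-G'$ is positive semidefinite, so that $G+\eps I\in\mathcal C$. In other words,
\[
1+\eps\delta_{j,l}-g_j\overline{g_l}=\sum_{\alpha=1}^{m}\big(\ell_\alpha(a_j)+\overline{\ell_\alpha(a_l)}\big)\xi_{\alpha,j}\overline{\xi_{\alpha,l}}
\]
for suitable $\ell_\alpha\in\mathcal L$ and $\xi_\alpha\in\C^N$. Define
\[
\Psi(z):=\operatorname{diag}\Big(\frac{\ell_\alpha(z)-1}{\ell_\alpha(z)+1}\Big)_\alpha,\qquad
h_j:=\Big(\frac{\ell_\alpha(a_j)+1}{\sqrt2}\,\xi_{\alpha,j}\Big)_\alpha\in\C^m,
\]
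and $b_j:=(1,\sqrt\eps\,\mathbf e_j)\in\C\times\C^{N}$, where $(\mathbf e_j)$ is the canonical basis. Then, $\norm{\Psi(z)}<1$ for $z\in D$. With respect to the standard scalar products, the preceding identity says that the vectors $(b_j,\Psi(a_j)h_j)$ have the same Gram matrix as the vectors $(g_j,h_j)$. Hence, there is a linear contraction
\[
U\colon\C^{1+N}\oplus\C^m\to\C\oplus\C^m\qquad\text{with}\qquad U(b_j,\Psi(a_j)h_j)=(g_j,h_j).
\]

Since $\norm{\Psi(z)}<1$, for $z\in D$ and $b\in\C^{1+N}$ the equation $U(b,\Psi(z)h)=(c,h)$ has a unique solution $(c,h)$, which is linear in $b$ and holomorphic in $z$. Write $c=\Theta(z)b$. The inequality $|c|^2+|h|^2\le|b|^2+|\Psi(z)h|^2$ shows that $\norm{\Theta(z)}\le1$, and $\Theta(a_j)b_j=g_j$ by uniqueness. Therefore, $F_\eps:=\Theta(\,\cdot\,)(1,0)$ satisfies $|F_\eps|\le1$ and $|F_\eps(a_j)-g_j|\le\sqrt\eps$. We conclude by Montel's theorem.
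\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:lines}]
We may assume that $0\in D$, that $L=\C e$ for some $e\ne0$, and that $|f|\le1/2$. Take points $a_j=\mu_je\in D\cap L$, $j=1,\dots,N$, and a scalar product on $\C^N$ which satisfies~\eqref{eq:adm}. Let $X$ be the operator of multiplication by $(\mu_j)_j$.

If $\norm{\xi}=1$ and $\mu=\langle X\xi,\xi\rangle$, then
\[
\Re\ell(\mu e)=\Re\langle\ell(a)\xi,\xi\rangle\ge0
\]
for every $\ell\in\mathcal L$, because $\ell$ is affine. Since $D$ is convex, this means that $\mu e\in\overline D$, so that $r\mu e\in D$ for every $r\in(0,1)$. Thus, $h_r\colon\mu\mapsto f(r\mu e)$ is holomorphic near $W(X)$, and Proposition~\ref{prop:Crouzeix} gives
\[
\norm{(f(ra_j))_j}=\norm{h_r(X)\mathbf 1}\le\norm{\mathbf 1}.
\]
Letting $r\to1$, we see that Lemma~\ref{lem:Agler} applies with $g_j=f(a_j)$. Hence, on every finite subset of $D\cap L$, $f$ agrees with a function in the closed unit ball of $H^\infty(D)$. It remains to apply this to the initial segments of a dense sequence in $D\cap L$, and to use Montel's theorem.
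\end{proof}

\begin{prop}\label{prop:sharp}
For every $n\ge2$ there are a bounded convex domain $D\subseteq\C^n$, a line $L$, and $f\in H^\infty(D\cap L)$ of norm $1$, such that every holomorphic extension $F$ of $f$ to $D$ satisfies $\sup_D|F|\ge2\cos\frac{\pi}{n+2}$.
\end{prop}

\begin{proof}
Define
\[
D:=\Big\{z\in\C^n\colon 1+\Re\sum_{j=1}^nz_je^{ij\vartheta}>0\text{ for every }\vartheta\in\R\Big\}.
\]
This is a convex domain, and $|z_j|\le2$ on $D$. If $L$ is the first coordinate axis, then $D\cap L$ is the unit disc, and we take $f(z)=z_1$.

By a classical result of Fej\'er~\cite{Fejer}, there is a non-negative trigonometric polynomial $1+2\sum_{j=1}^n\beta_j\cos j\vartheta$ with $\beta_1=\cos\frac{\pi}{n+2}$. By the minimum principle, $\varphi(\mu):=(2\beta_j\mu^j)_j$ belongs to $D$ for $|\mu|<1$. Now, $(F\circ\varphi)'(0)=2\beta_1\partial_1F(0)=2\beta_1$, and the assertion follows from Cauchy's estimate.
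\end{proof}

\section{The Tube over the Light Cone}\label{sec:4}

In this section $d\ge2$ and $S\ge6$. The letter $C$ denotes positive constants which depend only on $d$ and $S$. In particular, they do not depend on $p$ or on the integer $k\ge4$.

\begin{teo}\label{teo:cone}
There are non-zero entire functions $f_k$ on $\C^d$, $k\ge4$, independent of $S$, such that the following hold for every $p\in[2,\infty]$:
\begin{enumerate}
\item[\textnormal{(1)}] $\norm{f_k}_{L^p(\Sigma)}\le Ck^{-1/p}$;
\item[\textnormal{(2)}] if $F\in A^p(T_S)$ and $F(Z,i)=f_k(Z)$ whenever $(Z,i)\in T_S$, then
\[
\norm{F}_{L^p(T_S)}\ge C^{-1}k^{\frac{d-1}{4}-\frac{d+1}{p}-\frac{5(d+1)}{S}}.
\]
\end{enumerate}
\end{teo}

Let us first define the $f_k$. Set
\[
\Lambda_k:=\{t\in k^{-1/2}\Z^{d-1}\colon|t|\le1\},\qquad e_t(Z,\lambda):=e^{ik(w-2t\cdot\zeta+|t|^2\lambda)}.
\]
The cardinality of $\Lambda_k$ is comparable to $k^{(d-1)/2}$, and $|e_t(Z,\lambda)|=e^{-k\ell_t(y,s)}$. As a function of $x$, $e_t$ is a multiple of the character of frequency $\xi_t:=(k,-2kt)$, and distinct frequencies $\xi_t$ are at distance at least $2$.

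Fix a smooth function $a$ on $\R^d$, supported in the ball of centre $(1,0)$ and radius $1/4$, and set
\[
\gamma(Z):=\int_{\R^d}e^{i\xi\cdot Z}a(\xi)\dd\xi,\qquad\gamma^*(Z):=\overline{\gamma(\overline Z)}.
\]
We normalize $a$ so that $\int_{\R^d}|\gamma(x)|^2\dd x=1$. Both $\gamma$ and $\gamma^*$ are entire and rapidly decreasing in $x$, locally uniformly in $y$. Finally, define
\[
f_k(Z):=\gamma(Z)\sum_{t\in\Lambda_k}e_t(Z,i).
\]

Next, we decompose an arbitrary $F\in A^p(T_S)$ along the frequencies $\xi_t$. For $|\lambda|<S$ and $s>0$, define
\begin{equation}\label{eq:ct}
c_t(\lambda):=\int_{\R^d}F(x+iy,\lambda)\,\frac{\gamma^*(x+iy)}{e_t(x+iy,\lambda)}\dd x,\qquad I(\lambda):=\sum_{t\in\Lambda_k}|c_t(\lambda)|^2,
\end{equation}
where $y$ is any point such that $(y,s)\in\Omega$. By the mean value property, $F$ is bounded uniformly in $x$, locally in $(y,\lambda)$. Hence the integral converges, it does not depend on $y$ by Cauchy's theorem, and it is holomorphic in $\lambda$. In particular, $\log I$ is subharmonic, or identically $-\infty$.

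The $c_t$ take the place of the pieces which define the Besov norms in~\cite{CP}. The second part of the next lemma expresses the fact that they add up in $\ell^2$ near the edge of the tube.

\begin{lem}\label{lem:I}
Take $p\in[2,\infty]$ and $F\in A^p(T_S)$, and write $\norm F:=\norm{F}_{L^p(T_S)}$. Then, the following hold:
\begin{enumerate}
\item[\textnormal{(1)}] $I(\lambda)\le Ck^{5(d+1)}\norm{F}^2$ whenever $|\lambda|\le S-1$ and $s\ge1/k$;
\item[\textnormal{(2)}] there is $s_0\in(1/k,2/k)$ such that
\[
\norm{I(\,\cdot\,+is_0)^{1/2}}_{L^p(2-S,S-2)}\le Ck^{(d+1)/p}\norm{F}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) To estimate $c_t(\lambda)$, we choose $y=(s|t|^2+1/k,\,st)$ in~\eqref{eq:ct}. Then,
\[
k\ell_t(y,s)=1,\qquad vs-|\eta|^2=s/k\ge k^{-2},\qquad |y|\le C.
\]
Consequently, $T_S$ contains the ball of centre $(x+iy,\lambda)$ and radius $C^{-1}k^{-2}$ for every $x$. By the mean value property,
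\[
|F(x+iy,\lambda)|\le Ck^{4(d+1)/p}\norm F\le Ck^{2(d+1)}\norm F.
\]
The same bound then holds for $|c_t(\lambda)|$, and it suffices to square and sum over $t$.

(2) Now we use the same $y$ for all $t$. Let
\[
R_k:=\{y\colon 1/k<v<2/k,\ |\eta|<1/k\}.
\]
If $y\in R_k$ and $s\in(1/k,2/k)$, then $(y,s)\in\Omega$ and $k\ell_t(y,s)\le6$ for every $t\in\Lambda_k$. Hence,
\[
|c_t(\lambda)|\le e^6|\widehat G(\xi_t)|,\qquad\text{where}\quad G(x):=F(x+iy,\lambda)\gamma^*(x+iy)
\]
and $\widehat G(\xi):=\int G(x)e^{-i\xi\cdot x}\dd x$. The open unit balls centred at the $\xi_t$ are disjoint. Applying the Sobolev embedding theorem to $\widehat G$ on each of them, then Plancherel's theorem, and finally H\"older's inequality, we obtain
\begin{equation}\label{eq:l2}
I(\lambda)\le C\int_{\R^d}|G(x)|^2(1+|x|)^{2d}\dd x\le C\norm{F(\,\cdot\,+iy,\lambda)}_{L^p(\R^d)}^2.
\end{equation}
This proves (2) when $p=\infty$. When $p<\infty$, we raise~\eqref{eq:l2} to the power $p/2$ and integrate over $y\in R_k$, $|u|<S-2$ and $s\in(1/k,2/k)$. Since $R_k$ has measure comparable to $k^{-d}$,
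\[
k\int_{1/k}^{2/k}\int_{2-S}^{S-2}I(u+is)^{p/2}\dd u\dd s\le C^pk^{d+1}\norm{F}^p,
\]
whence the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:cone}]
(1) Take $Z\in\Sigma$, and let $t_0$ be the point of the closed unit ball of $\R^{d-1}$ nearest to $\eta$. Then, $\Phi(\eta,1)=|\eta|^2-|\eta-t_0|^2$, so that, for $|t|\le1$,
\[
\ell_t(y,1)=v-\Phi(\eta,1)+|\eta-t|^2-|\eta-t_0|^2\ge v-\Phi(\eta,1)+|t-t_0|^2.
\]
Therefore,
\[
\sum_{t\in\Lambda_k}|e_t(Z,i)|\le e^{-k(v-\Phi(\eta,1))}\sum_{t\in k^{-1/2}\Z^{d-1}}e^{-k|t-t_0|^2}\le Ce^{-k(v-\Phi(\eta,1))}.
\]
In addition, $v>\max(0,2|\eta|-1)$ by~\eqref{eq:Phi}, so that
\[
\xi\cdot y\ge\tfrac34v-\tfrac14|\eta|\ge\tfrac14|y|-1
\]
for $\xi$ in the support of $a$. Integration by parts gives $|\gamma(Z)|\le C(1+|x|)^{-2d}e^{-|y|/5}$, whence
\[
|f_k(Z)|\le C(1+|x|)^{-2d}e^{-|\eta|/5}e^{-k(v-\Phi(\eta,1))}.
\]
The assertion follows by integration.

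(2) Since $F(\,\cdot\,,i)$ is the restriction of $f_k$, we may shift the contour to $y=0$ in the definition of $c_t(i)$. Thus,
\[
c_t(i)=\sum_{t'\in\Lambda_k}\int_{\R^d}|\gamma(x)|^2\,\frac{e_{t'}(x,i)}{e_t(x,i)}\dd x=1.
\]
Indeed, the Fourier transform of $|\gamma|^2$ is supported in the ball of centre $0$ and radius $1/2$, so that the terms with $t'\ne t$ vanish. Hence,
\begin{equation}\label{eq:lower}
I(i)\ge C^{-1}k^{(d-1)/2}.
\end{equation}

Take $s_0$ as in Lemma~\ref{lem:I}, and consider the half-disc
\[
Q:=\{\lambda\colon|\lambda-is_0|<S-2,\ s>s_0\}.
\]
It contains $i$, since $s_0<1/2$, and Lemma~\ref{lem:I}(1) applies on $\overline Q$. Let $\omega$ be the harmonic measure of $Q$ at $i$, and let $E$ be the diameter of $Q$. The semicircle has measure
\[
\omega':=1-\omega(E)=\frac4\pi\arctan\frac{1-s_0}{S-2}\le\frac2S\le\frac13.
\]
On $E$, the density of $\omega$ is bounded by the Poisson kernel of the half-plane $\{s>s_0\}$ at $i$, hence by $1$. By Jensen's inequality and Lemma~\ref{lem:I}(2),
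\[
\frac1{\omega(E)}\int_E\log I\dd\omega\le\log\big(Ck^{2(d+1)/p}\norm F^2\big).
\]
Using the subharmonicity of $\log I$, and Lemma~\ref{lem:I}(1) on the semicircle, we obtain
\[
I(i)\le C\big(k^{2(d+1)/p}\big)^{1-\omega'}\big(k^{5(d+1)}\big)^{\omega'}\norm F^2\le Ck^{\frac{2(d+1)}p+\frac{10(d+1)}S}\norm F^2.
\]
It remains to compare this inequality with~\eqref{eq:lower}.
\end{proof}

By Theorem~\ref{teo:cone}, extending $f_k$ multiplies the norm by at least $C^{-1}k^{\alpha(p,S)}$, where
\begin{equation}\label{eq:alpha}
\alpha(p,S):=\frac{d-1}4-\frac dp-\frac{5(d+1)}S.
\end{equation}
This exponent is positive for large $S$ exactly when $p>p_d$. In view of Lemma~\ref{lem:open}, we have thus proved the following.

\begin{cor}
Take $p\in(p_d,\infty]$, and let $L$ be the hyperplane $\{\lambda=i\}$. Then, some function in $A^p_*(T_\Omega\cap L)$ has no extension in $A^p(T_\Omega)$.
\end{cor}

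\section{Transference}\label{sec:5}

In this section we place larger and larger pieces of $T_\Omega$, suitably flattened, near one boundary point of a smooth domain.

\begin{teo}\label{teo:smooth}
Take $2\le d<n$. Then, there are a bounded convex domain $D\subseteq\C^n$ with $C^\infty$ boundary, strongly convex at every boundary point but one, and a complex linear subspace $L$ of dimension $d$ which meets $D$, with the following property: for every $p\in(p_d,\infty]$, some function in $A^p_*(D\cap L)$ has no extension in $A^p(D)$.
\end{teo}

Before proving Theorem~\ref{teo:smooth}, we record what it gives together with Theorem~\ref{teo:lines}.

\begin{cor}
Take $1\le d<n$. Then, the following conditions are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] every bounded holomorphic function on a $d$-dimensional complex affine section of a convex domain $D\subseteq\C^n$ has an extension in $H^\infty(D)$;
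\item[\textnormal{(2)}] the same holds for every bounded convex domain with $C^\infty$ boundary;
\item[\textnormal{(3)}] $d=1$.
\end{enumerate}
\end{cor}

We write the points of $\C^n$ as $z=(Z,\lambda,z'')$, with $z''\in\C^{n-d-1}$, and we denote by $\mathbb B$ the open unit ball of $\C^{n-d-1}$. When $n=d+1$, the variable $z''$ is omitted. We first show that the obstruction of Section~\ref{sec:4} can be seen on relatively compact sets.

\begin{lem}\label{lem:compact}
Take $q\in(p_d,\infty)$, $S\ge6$ such that $\alpha(q,S)>0$, and $N>0$. Then, there are a non-zero entire function $f$ on $\C^d$ and a relatively compact open subset $U$ of $T_S\times\mathbb B$ such that
\[
\norm{F}_{L^p(U)}>N\norm{f}_{L^p(\Sigma)}
\]
for every $p\in[q,\infty]$ and every holomorphic function $F$ on $U$ which satisfies $F(Z,i,0)=f(Z)$ whenever $(Z,i,0)\in U$.
\end{lem}

\begin{proof}
We take $f=f_k$, with $k$ to be chosen. Let $(U_l)$ be an increasing exhaustion of $T_S\times\mathbb B$ by relatively compact open sets, and assume that no $U_l$ has the required property. By Theorem~\ref{teo:cone}(1), there are $q_l\in[q,\infty]$ and holomorphic extensions $F_l$ of $f_k$ to $U_l$ such that
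\[
\norm{F_l}_{L^{q_l}(U_l)}\le CNk^{-1/q_l}.
\]
The $F_l$ are then locally uniformly bounded. Passing to a subsequence, we may assume that $1/q_l\to1/p$ for some $p\in[q,\infty]$, and that $F_l\to F$ locally uniformly. On each $U_m$, the $L^{q_l}$ norm of $F_l$ converges to the $L^p$ norm of $F$. Hence, $\norm{F}_{L^p(T_S\times\mathbb B)}\le CNk^{-1/p}$.

By the mean value property in $z''$, the function $F(\,\cdot\,,0)$ satisfies the same bound on $T_S$, up to a factor which depends only on $n$. Since it extends $f_k$, Theorem~\ref{teo:cone}(2) gives
\[
k^{\alpha(q,S)}\le k^{\alpha(p,S)}\le C'N,
\]
where $C'$ depends only on $n$, $d$ and $S$. This is impossible if $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:smooth}]
\textsc{Step I: the models.} Choose finite exponents $q_j$, $j\ge1$, strictly decreasing to $p_d$, and an increasing sequence $S_j\ge6$ such that $\alpha(q_j,S_j)>0$. Set $\sigma_j:=1/(4jS_j)$. Let $f^{(j)}$ and $U_j$ be given by Lemma~\ref{lem:compact} for $q_j$, $S_j$ and $N_j:=j\sigma_j^{-n}$. Since $U_j$ is relatively compact, there is $\tau_j>0$ such that
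\begin{equation}\label{eq:tau}
v>\Phi(\eta,s)+10\tau_j\qquad\text{on }U_j.
\end{equation}

Let $\Phi_j$ be the convolution of $(\Phi-5\tau_j)_+$ with a smooth probability density supported in the ball of centre $0$ and radius $\tau_j$. Then, $\Phi_j$ is smooth, convex and non-negative. Since $\Phi$ is Lipschitz with constant $3$,
\begin{equation}\label{eq:Phij}
\Phi-8\tau_j\le\Phi_j\le(\Phi-2\tau_j)_+.
\end{equation}
In particular, by~\eqref{eq:Phi},
\begin{equation}\label{eq:vanish}
\Phi_j(\eta,s)=0\qquad\text{whenever }|\eta|\le\tau_j\text{ and }s\ge0.
\end{equation}

\textsc{Step II: the domain.} Fix a smooth convex function $\chi$ on $\R$ such that $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. Given $r_j,\eps_j>0$, define
\begin{align*}
\varphi_j(z)&:=\Phi_j\Big(\frac{\eta}{r_j},\,1+\frac{s}{\sigma_j}\Big)+\chi\big(|z|^2-j^{-2}\big),\\
\Gamma_j(w,\zeta,\lambda,z'')&:=\big(\eps_j(w-8i\tau_j),\ r_j\zeta,\ \sigma_j(\lambda-i),\ \sigma_jz''\big).
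\end{align*}
Notice that $\varphi_j$ does not depend on $\eps_j$, and that $\sigma_j(|\lambda-i|+|z''|)\le1/(3j)$ on $U_j$. We may therefore choose inductively first $r_j$, and then $\eps_j$, so small that the following hold:
\begin{itemize}
\item[(a)] $r_j|\eta|\le r_l\tau_l$ on $U_j$, for every $l<j$;
\item[(b)] $|\Gamma_j(z)|<1/j$ for every $z\in U_j$;
\item[(c)] $\eps_j\varphi_j(z)\le2^{-j}\eps_l\tau_l$ for $|z|\le1$, for every $l<j$;
\item[(d)] the derivatives of $\eps_j\varphi_j$ of order at most $j$ are bounded by $2^{-j}$ for $|z|\le j$.
\end{itemize}
Define
\[
\varphi:=\sum_{j\ge1}\eps_j\varphi_j,\qquad D:=\{z\in\C^n\colon v>\varphi(z)\},\qquad L:=\{z\colon\lambda=0,\ z''=0\}.
\]

By (d), $\varphi$ is smooth, and it is clearly convex. It grows at least quadratically, because of the term $\eps_1\chi(|z|^2-1)$, so that $D$ is bounded. By~\eqref{eq:vanish}, $\varphi(0)=0$; since $\varphi\ge0$, also $\nabla\varphi(0)=0$. Hence, $D$ contains the points $(i\eps,0,0,0)\in L$ for small $\eps>0$. The convex function $\varphi-v$ thus takes negative values, so that its gradient does not vanish on its zero set, and $\partial D$ is smooth.

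Finally, the real Hessian of $\chi(|z|^2-j^{-2})$ is positive definite for $|z|>1/j$. Therefore, $D$ is strongly convex at every boundary point other than $0$.

\textsc{Step III: two inclusions.} We claim that
\begin{equation}\label{eq:incl}
\Gamma_j(U_j)\subseteq D\qquad\text{and}\qquad\Gamma_j^{-1}(D\cap L)\subseteq\Sigma\times\{i\}\times\{0\}.
\end{equation}
Take $z\in U_j$. For $l<j$, we have $\sigma_j\le\sigma_l$ and $s>0$, so that $1+\sigma_j(s-1)/\sigma_l\ge0$. By (a), (b) and~\eqref{eq:vanish}, $\varphi_l(\Gamma_j(z))=0$. By (b) and~\eqref{eq:Phij},
\[
\varphi_j(\Gamma_j(z))=\Phi_j(\eta,s)\le\Phi(\eta,s).
\]
By (b) and (c), the terms with $l>j$ contribute at most $\eps_j\tau_j$ to $\varphi(\Gamma_j(z))$. Hence,~\eqref{eq:tau} gives
\[
\varphi(\Gamma_j(z))\le\eps_j\big(\Phi(\eta,s)+\tau_j\big)<\eps_j(v-8\tau_j),
\]
which is the first inclusion.

Conversely, assume that $\Gamma_j(z)\in D\cap L$. Then, $z=(Z,i,0)$, and~\eqref{eq:Phij} gives
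\[
\eps_j(v-8\tau_j)>\eps_j\Phi_j(\eta,1)\ge\eps_j\big(\Phi(\eta,1)-8\tau_j\big),
\]
so that $Z\in\Sigma$.

\textsc{Step IV: conclusion.} Take $p\in(p_d,\infty]$, and $j$ so large that $q_j\le p$. Define an entire function $g_j$ on $L$ by
\[
g_j(\Gamma_j(Z,i,0)):=f^{(j)}(Z).
\]
Then, $g_j$ is a non-zero element of $A^p_*(D\cap L)$. The map $Z\mapsto\Gamma_j(Z,i,0)$ has real Jacobian $J_j:=\eps_j^2r_j^{2(d-1)}$, while $\Gamma_j$ has real Jacobian $J_j\sigma_j^{2(n-d)}$. By the second inclusion in~\eqref{eq:incl},
\[
\norm{g_j}_{L^p(D\cap L)}\le J_j^{1/p}\norm{f^{(j)}}_{L^p(\Sigma)}.
\]
Let $G\in A^p(D)$ be any extension of $g_j$. By the first inclusion in~\eqref{eq:incl}, Lemma~\ref{lem:compact} applies to $G\circ\Gamma_j$. Since $2(n-d)/p\le n$ and $\sigma_j\le1$,
\[
\norm{G}_{L^p(D)}\ge J_j^{1/p}\sigma_j^{n}\norm{G\circ\Gamma_j}_{L^p(U_j)}>J_j^{1/p}\sigma_j^nN_j\norm{f^{(j)}}_{L^p(\Sigma)}\ge j\norm{g_j}_{L^p(D\cap L)}.
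\]
As $j$ is arbitrarily large, Lemma~\ref{lem:open} shows that some function in $A^p_*(D\cap L)$ has no extension in $A^p(D)$. In particular, $0$ is not a point of strong convexity, by~\cite{Henkin}.
\end{proof}

\section{Proof of Proposition~\ref{prop:Crouzeix}}\label{sec:6}

Nothing in this section is new. The positive kernel below was introduced in~\cite{DD} and used in~\cite{CrP}, and the recursion is the argument of Lorist and Schwenninger~\cite{LS}.

Let $H$ be the space on which $X$ acts. By approximation, it suffices to prove the following: if $O\supseteq W(X)$ is a bounded convex domain with smooth boundary, $h$ is holomorphic near $\overline O$, and $|h|\le1$ on $\overline O$, then $Y:=h(X)$ has norm at most $2$.

Let $\nu$ be the outer unit normal to $\partial O$, and define, for $\mu\in\partial O$,
\[
P(\mu):=\frac1\pi\Re\big(\nu(\mu)(\mu-X)^{-1}\big)=\frac1\pi(\mu-X)^{-1}\Re\big(\overline{\nu(\mu)}(\mu-X)\big)(\overline\mu-X^*)^{-1}.
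\]
Then, $P(\mu)\ge0$, since $O$ is convex and contains $W(X)$. By Cauchy's formula, $\int_{\partial O}P\,|\mathrm d\mu|=2I$, so that $V\xi:=(P/2)^{1/2}\xi$ defines an isometry $V\colon H\to L^2(\partial O;H)$. Let $M$ be the contraction of $L^2(\partial O;H)$ given by multiplication by $\overline h$. By Cauchy's formula again,
\[
2V^*M^mV=Y^{*m}+E_m,\qquad E_m:=\frac1{2\pi}\int_{\partial O}\overline{h(\mu)}^{\,m}\nu(\mu)(\mu-X)^{-1}\,|\mathrm d\mu|,
\]
for every $m\ge1$. The $E_m$ commute with $Y$ and are uniformly bounded, so that the $Y^{*m}$ are uniformly bounded as well.

Assume that $\kappa:=\norm Y>2$, and choose a unit vector $\xi$ such that $Y^*Y\xi=\kappa^2\xi$. Set
\[
\xi':=\kappa V\xi-MVY\xi,\qquad b_m:=\Re\langle E_m\xi,Y^{*m}\xi\rangle.
\]
The sequence $(b_m)$ is bounded, and $b_{m+1}=\Re\langle E_{m+1}Y\xi,Y^{*m}\xi\rangle$ by commutativity. In addition,
\[
\kappa E_m\xi-E_{m+1}Y\xi=2V^*M^m\xi'+(\kappa^2-\kappa)Y^{*m}\xi.
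\]
Therefore,
\[
\kappa b_m-b_{m+1}\ge(\kappa^2-\kappa)\norm{Y^{*m}\xi}^2-2\norm{\xi'}\,\norm{Y^{*m}\xi}\ge-\frac{\norm{\xi'}^2}{\kappa^2-\kappa}.
\]
Multiplying by $\kappa^{-m}$ and summing over $m\ge1$, we obtain $\kappa b_1\ge-\norm{\xi'}^2/(\kappa-1)^2$. On the other hand,
\[
\norm{\xi'}^2\le2\kappa^2-\kappa\Re\langle2V^*MVY\xi,\xi\rangle=2\kappa^2-\kappa^3-\kappa b_1.
\]
Hence,
\[
0\le\Big(1-\frac1{(\kappa-1)^2}\Big)\norm{\xi'}^2\le\kappa^2(2-\kappa)<0,
\]
which is absurd. \qed

\end{document}
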